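\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\def\rmlabel{\upshape({\itshape\roman*\,})}
\def\alabel{\upshape({\itshape\alph*\,})}
\let\theta=\vartheta
\let\rho=\varrho
\let\phi=\varphi
\let\eps=\varepsilon
\let\lra=\longrightarrow
\let\vn=\varnothing
\let\sm=\setminus
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cM{\mathcal M}
\def\cN{\mathcal N}

\begin{document}
\title{Optimal local density for Ramsey-type generalised Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher, R\"odl, and Schacht constructed $B_{k,\ell}$-sets with a Ramsey property in which every finite subset contains a $B_k$-set of relative size $\frac{k-1}{2k}$. We show that the best possible constant in their theorem is $1-\frac{\ell-1}{k\ell}$ and that it is attained. In particular, there is a set of integers which is not a finite union of Sidon sets, although each of its finite subsets $Y$ contains a Sidon set of size at least $\frac34|Y|$.
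\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$. A \emph{representation} of an integer $n$ in a set $X\subseteq\NN$ is a multiset of $k$ elements of $X$ with sum $n$. Let $\rho_k(X)$ be the supremum over $n$ of the number of these representations. One calls $X$ a \emph{$B_{k,\ell}$-set} if $\rho_k(X)=\ell$ and a \emph{$B_k$-set} if $\rho_k(X)\le1$. The $B_2$-sets are the classical \emph{Sidon sets}. We study the tension between a colouring property and a density property of such sets.

\subsection{Ramsey-type property}
We write $X\lra[k,\ell]_r$ if every $r$-colouring of $X$ has a colour class $X'$ with $\rho_k(X')\ge\ell$. Erd\H os and Newman (see~\cite{E80}) asked whether a $B_{2,\ell}$-set can have this property for all $r$. The answer is positive. This is due to Erd\H os~\cite{E80} for some values of $\ell$ and to Ne\v set\v ril and R\"odl~\cite{NR85} in general. Reiher, R\"odl, and Schacht~\cite{RRSa} extended it to every $k$.

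\subsection{Local-global structure}
Suppose that every finite $Y\subseteq X$ contains a Sidon set of size at least $\delta|Y|$. Alon and Erd\H os~\cite{AE85} asked whether $X$ must then be a finite union of Sidon sets. Ne\v set\v ril, R\"odl, and Sales~\cite{NRS} found a counterexample for some $\delta>0$. The main theorem of~\cite{RRSa} provides a $B_{k,\ell}$-set with the above Ramsey property in which every finite subset $Y$ contains a $B_k$-set of size at least $\frac{k-1}{2k}|Y|$, and its authors asked whether this constant is optimal.

The strongest earlier result we know of is due to the same authors~\cite[Theorem~1.8]{RRSb}. For every $\mu<1-\frac1{k\ell}$ they obtain such a Ramsey set in which every finite $Y$ has a subset $Z$ with $|Z|\ge\mu|Y|$ and $\rho_k(Z)<\ell$. For $\ell=2$ these subsets are $B_k$-sets. This settles the question of Alon and Erd\H os for all $\delta\ne\frac34$, and the case $\delta=\frac34$ is left open there.

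\subsection{Main result}
We determine the optimal constant for all $k$ and $\ell$, including the endpoint.

\begin{thm}\label{thm:main}
For any two integers $k,\ell\ge2$ there is an infinite $B_{k,\ell}$-set $X\subseteq\NN$ such that
\begin{enumerate}[label=\rmlabel]
\item\label{it:1} $X\lra[k,\ell]_r$ holds for all $r\ge2$, and
\item\label{it:2} each finite $Y\subseteq X$ contains a $B_k$-set with at least $\bigl(1-\frac{\ell-1}{k\ell}\bigr)|Y|$ elements.
\end{enumerate}
Furthermore,
\begin{enumerate}[label=\rmlabel,resume]
\item\label{it:3} $X$ is a $B_h$-set whenever $2\le h<k$,
\item\label{it:4} if $s\ne t$ and $s+t\le2k$, then no sum of $s$ terms from $X$ equals a sum of $t$ terms from $X$,
\item\label{it:5} each integer has $0$, $1$, or $\ell$ representations in $X$, and
\item\label{it:6} two different representations of the same integer involve $2k$ distinct terms.
\end{enumerate}
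\end{thm}

Clauses \ref{it:3}--\ref{it:6} are the additional properties in \cite[Theorem~1.1]{RRSa}, with~\ref{it:4} in the form in which it is proved there. The case $k=\ell=2$ answers the question of Alon and Erd\H os negatively for $\delta=\frac34$.

In fact, a single set $X$ is optimal for every size of $Y$ and every permitted number of representations. Write $x^+=\max\{x,0\}$. Given $j\in[\ell-1]$ and $n\in\NN$, let $\lfloor n/k\rfloor=a\ell+b$ with $0\le b<\ell$ and put
\[
t_j(n)=a(\ell-j)+(b-j)^+\le\frac{\ell-j}{k\ell}\,n\,.
\]

\begin{thm}\label{thm:exact}
Let $k,\ell\ge2$.
\begin{enumerate}[label=\alabel]
\item\label{it:lower} The set $X$ in Theorem~\ref{thm:main} can be chosen so that, for all $j\in[\ell-1]$ and $n\in\NN$, every $n$-element set $Y\subseteq X$ has a subset $Z$ with $\rho_k(Z)\le j$ and $|Z|\ge n-t_j(n)$.
\item\label{it:upper} Every $X\subseteq\NN$ satisfying \ref{it:1} and \ref{it:3} has, for all $j\in[\ell-1]$ and $n\in\NN$, an $n$-element subset $Y$ such that $|Z|\le n-t_j(n)$ whenever $Z\subseteq Y$ and $\rho_k(Z)\le j$.
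\end{enumerate}
\end{thm}

Note that hypothesis~\ref{it:3} in part~\ref{it:upper} is void for $k=2$.

The proof in~\cite{RRSb} uses shift hypergraphs, which have large independent sets for every weighting of their vertices. At the endpoint such a weighted property forces $2$-colourability \cite[Theorem~5.2]{NRS}, so a different approach is needed. For independent sets in abstract hypergraphs the unweighted endpoint was recently reached by Bitonti, Illingworth, Noohi, and Tan~\cite{BINT}, through a construction on rooted trees which we do not use.

Our framework is the partite construction of Ne\v set\v ril and R\"odl~\cite{NR79}. In \S\ref{sec:partite} we prove a sparse partite lemma by means of random sets of rapidly decreasing sizes. This device goes back to Pyber, R\"odl, and Szemer\'edi~\cite{PRS95} and was applied to hereditary independence ratios by Dvo\v r\'ak, Ossona de Mendez, and Wu~\cite{DOW20}. In \S\ref{sec:local} we find a min-max property that survives the resulting amalgamations, and in \S\ref{sec:proof} we pass to the integers. Unlike~\cite{RRSa,RRSb}, we do not need the girth Ramsey theorem~\cite{RR}.

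\section{A sparse partite lemma}\label{sec:partite}

Apart from the inequalities of Chernoff and Hoeffding, we rely on two known results. The Hales--Jewett theorem~\cite{HJ63} states that for every finite alphabet $S\ne\vn$ and every $r$ there is an $h$ such that each $r$-colouring of $S^h$ has a monochromatic combinatorial line. The sunflower lemma~\cite{ER60} states that among more than $q!\,2^q$ distinct $q$-element sets there are three whose pairwise intersections coincide.

Let $(S_\alpha)_{\alpha\in\cA}$ be a finite family of finite sets. For $\cN\subseteq\cA$ put $d_\cN(y)=|\{\alpha\in\cN\colon y\in S_\alpha\}|$. We call a set $U$ \emph{$a$-sparse} if
\[
\sum_{y\in U}\bigl(d_\cN(y)-1\bigr)^+\le a|\cN|\qquad\text{for all }\cN\subseteq\cA\,.
\]
A set meeting each $S_\alpha$ in at most $a$ points is $a$-sparse. The union of an $a$-sparse and a $b$-sparse set is $(a+b)$-sparse.

A \emph{box} is a product $B=B_1\times\dots\times B_q$ of finite sets. An \emph{embedding} of $B$ is a map to another $q$-fold product which acts by an injection on each coordinate. It is essential in the next result that $\kappa$ depends only on $q$.

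\begin{prop}\label{prop:partite}
Let $S$ be a nonempty subset of a box $B$ with $q$ factors, let $r,g\in\NN$, and put $\kappa=q!\,2^q$. There is a finite family of embeddings $\phi_\alpha\colon B\lra\NN^q$, $\alpha\in\cA$, such that the sets $S_\alpha=\phi_\alpha(S)$ have the following properties.
\begin{enumerate}[label=\alabel]
\item\label{it:pa} For every $r$-colouring of $\bigcup_\alpha S_\alpha$ some $S_\alpha$ is monochromatic.
\item\label{it:pb} If $\alpha\ne\beta$, then $\phi_\alpha(B)\cap\phi_\beta(B)\subseteq S_\alpha\cap S_\beta$.
\item\label{it:pc} Every set of at most $g$ points is $2$-sparse.
\item\label{it:pd} For any pairwise disjoint sets $O_\alpha\subseteq S_\alpha$ there are sets $T_\alpha\subseteq O_\alpha$ with $|T_\alpha|\le\kappa$ such that $\bigcup_\alpha(O_\alpha\sm T_\alpha)$ is $2$-sparse.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

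\subsection{The host hypergraph}
Take $h$ from the Hales--Jewett theorem for $S$ and $r$. Identify $B^h$ with $W_1\times\dots\times W_q$, where the sets $W_i=B_i^h$ are regarded as disjoint, and let $W=\bigcup_iW_i$. The members of $B^h$ thus become $q$-subsets of $W$, which we call \emph{crossing}. Those in $S^h$ are called \emph{edges}. Each combinatorial line of $S^h$ yields an embedding $\psi\colon B\lra B^h$ with $\psi^{-1}(S^h)=S$, by letting its variable range over all of $B$. Let $\Psi$ be the set of these embeddings.

Order each $W_i$ and list the edges lexicographically as $e_1,\dots,e_n$. By looking at the first class $W_i$ in which three edges of a sunflower differ, we see the following.
\begin{equation}\label{eq:lex}
\parbox{0.85\textwidth}{If $e_a,e_b,e_t$ form a sunflower and $a<b<t$, then every edge contained in $e_a\cup e_b$ precedes $e_t$.}
\end{equation}
Depending on all data so far, choose constants and an integer $N$ with
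\[
1\gg\eps\gg p_1\gg\eta_1\gg p_2\gg\eta_2\gg\dots\gg p_n\gg\eta_n\gg N^{-1}.
\]
Asymptotic notation refers to $N\to\infty$. We write $x|J$ for the restriction of a function $x$ to $J$. For crossing $e$ we regard the functions in $[N]^e$ as points of the box $\prod_i(W_i\times[N])$, which we identify with a box in $\NN^q$.

Form $V_j\subseteq[N]^{e_j}$ by including each point independently with probability $p_j$. Put
\[
V=\bigcup_jV_j\qquad\text{and}\qquad\Omega=\bigl\{\omega\in[N]^W\colon \omega|e_j\in V_j\text{ for all }j\in[n]\bigr\}.
\]
With high probability $\Omega\ne\vn$ and the following hold, where $\omega\in\Omega$ is uniformly random.
\begin{enumerate}[label=\upshape(Q\arabic*)]
\item\label{Q1} If $J\subsetneq e_j$, then each $z\in[N]^J$ has at most $2p_jN^{q-|J|}$ extensions in $V_j$.
\item\label{Q2} For $I\subseteq W$ and $x\in[N]^I$ we have
\[
\PP(\omega|I=x)\le2N^{-|I|}\prod_{e_j\subseteq I}\frac{1_{V_j}(x|e_j)}{p_j}\,.
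\]
\item\label{Q3} Let $i<t$, $J=e_i\cap e_t$, and $z\in[N]^J$. If $A\subseteq V_i$ and $A'\subseteq V_t$ consist of extensions of $z$, then
\[
\PP(\omega|e_i\in A,\ \omega|e_t\in A')\le2p_t^{-2}|A||A'|N^{|J|-2q}+N^{-|J|-1/4}.
\]
\end{enumerate}

Indeed, \ref{Q1} follows from Chernoff's inequality. The same inequality shows, simultaneously for all $I\subseteq W$, $w\notin I$, and $x\in[N]^I$, that $x$ has $(1+o(1))N\prod_jp_j$ extensions to $I\cup\{w\}$ whose restriction to each $e_j$ lies in $V_j$. Here $j$ ranges over the indices with $w\in e_j\subseteq I\cup\{w\}$. Multiplying these estimates gives $\Omega\ne\vn$ and~\ref{Q2}.

For~\ref{Q3} put $a=q-|J|$, and note that every edge $e_j\subseteq e_i\cup e_t$ contains $J$. At most $2^{aN^{a-1}}$ subsets of $[N]^{e_j\sm J}$ are intersections of sets each of which ignores some coordinate. By Hoeffding's inequality, the sum of $1_{V_j}(z,\cdot)-p_j$ over such a subset exceeds $N^{a-1/3}$ in absolute value with probability at most $2\exp(-2N^{a-2/3})$. So with high probability this never happens.

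By~\ref{Q2}, the probability in~\ref{Q3} is at most $2p_t^{-2}N^{|J|-2q}$ times
\[
\sum_x1_A(x|e_i)\,1_{A'}(x|e_t)\prod_{e_j\subseteq e_i\cup e_t,\ j\ne i,t}\frac{1_{V_j}(x|e_j)}{p_j}\,,
\]
where $x$ runs over the extensions of $z$ to $e_i\cup e_t$. Replace the factors of the product by $1$, one at a time. When we treat $e_j$, every other indicator ignores some coordinate in $e_j\sm J$. Fixing the coordinates outside $e_j$, we see that the sum changes by $O(N^{2a-1/3})$. Its final value is $|A||A'|$, and~\ref{Q3} follows. From now on the sets $V_j$ are fixed.

\subsection{Choice of the copies}
Let $M=\lfloor\eps N^q\rfloor$ and choose $\omega_1,\dots,\omega_M\in\Omega$ uniformly and independently. We say that $\alpha\in[M]$ \emph{extends} $z\in[N]^J$ if $\omega_\alpha|J=z$. With high probability the following hold.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item\label{R1} No point of $V$ is extended by more than $\log N$ indices.
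\item\label{R2} For all $J,J'\subseteq W$, $A\subseteq[N]^J$, and $A'\subseteq[N]^{J'}$, the number of $\alpha$ with $\omega_\alpha|J\in A$ and $\omega_\alpha|J'\in A'$ is at most twice its expectation plus $\sqrt N(|A|+|A'|)$.
\end{enumerate}
For~\ref{R1} note that the relevant binomial variables have bounded means by~\ref{Q2}. For~\ref{R2} use the bound $\PP(Z\ge2\mathbb EZ+u)\le e^{-u}$ for binomial $Z$, and the fact that for given $J,J'$ there are at most $(2N^{|W|})^s$ pairs $(A,A')$ with $|A|+|A'|=s$.

For $i<t$ we say that $A\subseteq V_t$ \emph{attracts} a point $x\in V_i$ if
\[
\PP(\omega|e_i=x,\ \omega|e_t\in A)>\sqrt{\eta_t}\,N^{-q}.
\]
A \emph{$t$-tangle} of size $m$ consists of a rooted plane tree whose vertices are numbered $1,\dots,m$ in depth-first order, numbers $i_2,\dots,i_m\in[t]$, sets $C\subseteq[m]\sm\{1\}$ and $C'\subseteq[m]$ with $|C|\ge m/(2n)$, and distinct indices $\alpha_1,\dots,\alpha_m\in[M]$, subject to two conditions.
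\begin{itemize}
\item If $s'$ is the parent of $s$, then $\omega_{\alpha_s}$ and $\omega_{\alpha_{s'}}$ agree on $e_{i_s}$.
\item If $s\in C$, then $i_s<t$, and the set $A_s=\{\omega_{\alpha_{s'}}|e_t\colon s'\in C',\ s'<s\}$ contains $\omega_{\alpha_s}|e_t$ but does not attract $\omega_{\alpha_s}|e_{i_s}$.
\end{itemize}

There are at most $(16nM)^m$ choices for these data. Expose $\omega_{\alpha_1},\dots,\omega_{\alpha_m}$ in order. The requirements on $s\ge2$ hold with conditional probability at most $2N^{-q}/p_t$, and at most $\sqrt{\eta_t}N^{-q}$ if $s\in C$. Hence the expected number of all tangles is at most
\[
M\sum_{t\in[n]}\sum_{m\ge1}(32n/p_t)^m\,\eta_t^{m/(4n)}\le M/100\,.
\]
By~\ref{Q2}, the expected number of pairs $\{\alpha,\beta\}$ for which $\omega_\alpha$ and $\omega_\beta$ agree on a crossing non-edge is at most $2^{|W|}\eps M\le M/100$.

Fix an outcome satisfying \ref{R1} and~\ref{R2} with at most $M/2$ tangles and such pairs in total. Deleting one index from each of them leaves a set $\cA$ of at least $M/2$ indices.

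Finally, choose $\psi_\alpha\in\Psi$ uniformly and independently for $\alpha\in\cA$, and put $\phi_\alpha(b)=\omega_\alpha|\psi_\alpha(b)$. For a fixed $r$-colouring of $V$, each $S_\alpha$ is monochromatic with probability at least $1/|\Psi|$. Since $|V|\le2np_1N^q$, property~\ref{it:pa} fails with probability at most
\[
r^{2np_1N^q}\exp\bigl(-M/(2|\Psi|)\bigr)<1\,.
\]
Fix a choice for which it holds. A common point of $\phi_\alpha(B)$ and $\phi_\beta(B)$ has the form $\omega_\alpha|e=\omega_\beta|e$ with $e\in\psi_\alpha(B)\cap\psi_\beta(B)$. For $\alpha\ne\beta$ our deletions force $e$ to be an edge. So $e\in\psi_\alpha(S)\cap\psi_\beta(S)$, which proves~\ref{it:pb}.

\subsection{Sparse sets}
Call $U\subseteq V$ \emph{light} if, whenever $J\subsetneq e_j$, each $z\in[N]^J$ has at most $\eta_jN^{q-|J|}$ extensions in $U\cap V_j$. Subsets of $V$ of size at most $g$ are light, so the next claim implies~\ref{it:pc}.

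\begin{clm}\label{clm:light}
Every light set $U$ is $2$-sparse.
\end{clm}

\begin{proof}
Fix $\cN\subseteq\cA$. For $0\le t\le n$ let $\Gamma_t$ be the graph on $\cN$ in which two indices are adjacent if they extend a common point of $U\cap V_i$ for some $i\le t$. Let $c_t$ be its number of components. Let $x_t$ be the sum of $(d(y)-1)^+$ over $y\in U\cap V_t$, where $d(y)\ge d_\cN(y)$ counts the members of $\cN$ extending $y$. It suffices to prove
\begin{equation}\label{eq:xt}
x_t\le c_{t-1}-c_t+|\cN|/n
\end{equation}
for $t\in[n]$, because summation then yields $\sum_tx_t\le2|\cN|$. Both sides are additive over the components of $\Gamma_t$, so we may assume $c_t=1$. Put $m=|\cN|$ and suppose that~\eqref{eq:xt} fails.

Extend a maximal forest of $\Gamma_{t-1}$ to a spanning tree of $\Gamma_t$ and list its vertices in depth-first order as $\alpha_1,\dots,\alpha_m$. Let $i_s$ be the least $i$ witnessing the edge between $\alpha_s$ and its parent. Then $i_s=t$ holds exactly $c_{t-1}-1$ times. Put $C'=\{s\colon\omega_{\alpha_s}|e_t\in U\}$ and define $A_s$ as for tangles. Exactly $x_t$ values of $s$ satisfy $\omega_{\alpha_s}|e_t\in A_s$, and more than $m/n$ of them have $i_s<t$.

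The set $A=\{\omega_{\alpha_s}|e_t\colon s\in C'\}$ is light, has size at most $m$, and contains every $A_s$. We count the points it attracts. Fix $i<t$, $J=e_i\cap e_t$, and $z\in[N]^J$. Let $A^z$ be the set of extensions of $z$ in $A$, and let $X^z$ be the set of attracted extensions of $z$ in $V_i$. By~\ref{Q3} and lightness,
\[
|X^z|\sqrt{\eta_t}\,N^{-q}\le2p_t^{-2}\eta_t|X^z|N^{-q}+N^{-|J|-1/4},
\]
whence $|X^z|=O(N^{q-|J|-1/4})$. If $X^z\ne\vn$, then~\ref{Q2} gives $N^{q-|J|}=O(|A^z|)$. So $|X^z|=O(|A^z|N^{-1/4})$ in all cases, and $A$ attracts $O(mN^{-1/4})$ points altogether.

By~\ref{R1}, the point $\omega_{\alpha_s}|e_{i_s}$ is therefore attracted by $A$ for fewer than $m/(2n)$ values of $s$. Discarding them leaves a set $C$ which completes a $t$-tangle inside $\cA$. This contradicts the choice of $\cA$.
\end{proof}

It remains to prove~\ref{it:pd}. Let the disjoint sets $O_\alpha$ be given. For $\cN\subseteq\cA$, call $y\in V_j$ \emph{$\cN$-heavy} if for some $J\subsetneq e_j$ more than $\eta_jN^{q-|J|}$ members of $\cN$ extend $y|J$.

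\begin{clm}\label{clm:heavy}
Every nonempty $\cN\subseteq\cA$ has a member $\alpha$ such that $O_\alpha$ contains at most $\kappa$ points that are $\cN$-heavy.
\end{clm}

\begin{proof}
Suppose not. Each $O_\alpha$ has at most one point in each $V_j$. So for every $\alpha\in\cN$ there is a sunflower $e_a,e_b,e_t$ with $a<b<t$ such that $O_\alpha$ has heavy points in $V_a$, $V_b$, and $V_t$. Let $J\subsetneq e_a$ and $J'\subsetneq e_b$ witness that the first two are heavy. The data $(a,b,t,J,J')$ are constant on a set $\cN'\subseteq\cN$ of size at least $\gamma|\cN|$, where $\gamma=4^{-q}n^{-3}$.

Put $I=J\cap J'$, so that $I\subsetneq e_t$. By averaging there is some $z\in[N]^I$ which is extended by exactly $m>0$ members of $\cN$ and by $m'\ge\gamma m$ members of $\cN'$. These $m'$ indices extend distinct points of $V_t$, because the sets $O_\alpha$ are disjoint. Thus~\ref{Q1} yields
\begin{equation}\label{eq:msmall}
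\gamma m\le2p_tN^{q-|I|}.
\end{equation}
Let $A$ and $A'$ be the sets of restrictions of the corresponding $m'$ functions $\omega_\alpha$ to $J$ and to $J'$. Heaviness gives
\[
|A|\le\frac m{\eta_{t-1}N^{q-|J|}}\qquad\text{and}\qquad|A'|\le\frac m{\eta_{t-1}N^{q-|J'|}}\,.
\]
By \ref{Q2}, \eqref{eq:lex}, and~\eqref{eq:msmall}, the expectation in~\ref{R2} is at most
\[
2Mp_{t-1}^{-n}|A||A'|N^{|I|-|J|-|J'|}\le\frac{2m^2N^{|I|-q}}{p_{t-1}^n\eta_{t-1}^2}\le\frac{4p_t\,m}{\gamma p_{t-1}^n\eta_{t-1}^2}\le\frac{\gamma m}4\,.
\]
Now~\ref{R2} implies $\gamma m\le m'\le\gamma m/2+2m/(\eta_{t-1}\sqrt N)$, which is false.
\end{proof}

Starting with $\cN=\cA$, repeatedly take an index $\alpha$ as in Claim~\ref{clm:heavy}, let $T_\alpha$ be the set of $\cN$-heavy points of $O_\alpha$, and remove $\alpha$ from $\cN$. Put $U=\bigcup_\alpha(O_\alpha\sm T_\alpha)$. For $J\subsetneq e_j$, the extensions of a given $z\in[N]^J$ in $U\cap V_j$ lie in distinct sets $O_\alpha$. When the first of these indices was removed, all of them belonged to $\cN$, and yet its point was not $\cN$-heavy. Hence $U$ is light, and Claim~\ref{clm:light} completes the proof of Proposition~\ref{prop:partite}.\qed

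\section{Local Ramsey theory}\label{sec:local}

Fix $k,\ell\ge2$ and put $f=k\ell$. A \emph{theta system} is a finite set together with a family of $f$-element subsets, called \emph{thetas}, each of which is partitioned into $\ell$ \emph{blocks} of size $k$. The name refers to the theta graphs of~\cite{RRSa}; the blocks of a theta will become the representations of one integer. A system is \emph{$r$-Ramsey} if each of its $r$-colourings has a monochromatic theta.

Given a theta system $H$, consider the pairs $(v,x)$ with $v\in H$ and $x\in\NN^{H\sm\{v\}}$. We call $v$ the \emph{label} of such a point. For $w\in\NN^H$ and $v\in H$ let $w^v=\bigl(v,w|(H\sm\{v\})\bigr)$. These points are the faces of a simplex, as in the hypergraph approach to Szemer\'edi's theorem~\cite{FR02}.

A finite set $P$ of points is a \emph{picture over $H$} if for every $w\in\NN^H$ the set $\{v\colon w^v\in P\}$ either has at most two elements or is a theta of $H$. In the latter case the corresponding points $w^v$ form a theta of $P$, with blocks inherited from $H$. Since any two of the points $w^v$ determine $w$, distinct thetas of $P$ share at most one point. In particular, each block belongs to a unique theta.

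The following notions depend on a parameter $j\in[\ell-1]$, which we suppress. For $A\subseteq P$ let $\tau(A)$ be the least number of points one must delete from $A$ so that the remainder contains at most $j$ blocks of each theta. The \emph{slack} of $A$ is
\[
\sigma(A)=c|A|-\tau(A)\,,\qquad\text{where }c=\frac{\ell-j}{f}\,.
\]
A point $z\in A$ is \emph{critical} in $A$ if $\tau(A-z)=\tau(A)-1$. Removing a critical point raises the slack by $1-c$, and removing any other point lowers it by $c$.

A \emph{packing} of $A$ is a set of pairwise disjoint blocks contained in $A$. If it has $b_\theta$ blocks from the theta $\theta$, then its \emph{value} is $\sum_\theta(b_\theta-j)^+$. We call $\theta$ \emph{full} if $b_\theta=\ell$. The largest value $\nu(A)$ of a packing satisfies $\nu(A)\le\tau(A)$. If a packing of value $\nu(A)$ leaves $u$ points of $A$ uncovered, then
\begin{equation}\label{eq:defect}
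c|A|-\nu(A)=cu+\frac1\ell\sum_\theta\min\bigl\{b_\theta(\ell-j),\,j(\ell-b_\theta)\bigr\}\ge0\,.
\end{equation}
Consequently, its full thetas cover all but at most $f\ell\bigl(c|A|-\nu(A)\bigr)$ points of $A$.

\begin{prop}\label{prop:picture}
Over every $r$-Ramsey theta system $H$ there is an $r$-Ramsey picture $P$ such that for all $j\in[\ell-1]$ and $A\subseteq P$ we have $\tau(A)=\nu(A)$ or $\sigma(A)\ge\ell$.
\end{prop}

For the proof we fix $H$ and $r$ and set
\[
q=|H|-1\,,\qquad\kappa=q!\,2^q,\qquad\lambda=41f\kappa\,,\qquad K=24\lambda\,,\qquad L=25f^2K\,.
\]
A family of thetas is \emph{connected} if its intersection graph is connected. Its \emph{double points} are the points lying in at least two of its members. Let $F(m)=\max\{m,\frac54m-2\kappa-3\}$. This function is convex with $F(0)=0$ and hence superadditive. We call a picture \emph{good} if it has the following two properties.
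\begin{enumerate}[label=\upshape(G\arabic*)]
\item\label{G1} Every connected family of $m\ge1$ thetas has at most $F(m)-1$ double points.
\item\label{G2} For all $j\in[\ell-1]$, every subset $A$ with $\sigma(A)<K$ satisfies $\tau(A)=\nu(A)$.
\end{enumerate}
In a good picture any $m$ thetas have at most $\frac54m$ double points. Moreover, by~\eqref{eq:defect}, all slacks are nonnegative.

\subsection{Critical points}
A set $S\subseteq P$ is \emph{$d$-separated} if all of its points have the same label and no connected family of fewer than $d$ thetas covers two of them. We show that in sets of small slack, well separated points do not influence each other.

\begin{lemma}\label{lem:critical}
Let $S$ be $L$-separated in a good picture $P$. Suppose that $A,A'\subseteq P$ have slack less than $K-1$ and satisfy $A\sm S=A'\sm S$. Then a point $z\in A\cap A'\cap S$ is critical in $A$ if and only if it is critical in $A'$.
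\end{lemma}

\begin{proof}
By~\ref{G2}, the functions $\tau$ and $\nu$ agree on $A$, $A'$, $A-z$, and $A'-z$. By symmetry it suffices to show
\begin{equation}\label{eq:exchange}
\nu(A-z)+\nu(A')\le\nu(A)+\nu(A'-z)\,.
\end{equation}
Take packings $\cM$ of $A-z$ and $\cM'$ of $A'$ of largest value. Let $E$ consist of the points of $A-z$ in no full theta of $\cM$ and the points of $A'$ in no full theta of $\cM'$. Then $|E|\le2f\ell K$. Let $\cN$ be the family of thetas having a block in $\cM\triangle\cM'$.

Call $\theta\in\cN$ \emph{regular} if none of its blocks in $\cM\cup\cM'$ meets $E$. All but at most $2|E|$ members of $\cN$ are regular. A regular theta is full in exactly one of the two packings and is disjoint from $E$. It has at least $f-1\ge3$ points outside $S$. Each of them also lies in a theta which is full in the other packing, and this theta belongs to $\cN$ as well. No point lies in more than two regular thetas. Counting the double points of $\cN$ we obtain
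\[
\tfrac32\bigl(|\cN|-2|E|\bigr)\le\tfrac54|\cN|\,,
\]
so that $|\cN|\le12|E|<L$.

Let $\cN_z$ be the component of $\cN$ covering $z$, or $\cN_z=\vn$ if there is none. It covers no other point of $S$, so $A$ and $A'$ agree on its union. Exchange between $\cM$ and $\cM'$ all blocks of the thetas in $\cN_z$. Since $\cN_z$ is a component, both new families consist of disjoint blocks. They are packings of $A$ and of $A'-z$, and the sum of their values is unchanged. This proves~\eqref{eq:exchange}.
\end{proof}

\subsection{Amalgamation}
Applying a permutation of $\NN$ in each coordinate transforms a picture $P$ into an isomorphic picture, which we call a \emph{copy} of $P$. Let $S\subseteq P$ be a nonempty set of points with a common label. A picture $P'$ is an \emph{$S$-amalgam} of $P$ if it is the union of a finite family of copies $P_\alpha$ of $P$, with images $S_\alpha$ of $S$, such that
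\begin{itemize}
\item every theta of $P'$ lies in some $P_\alpha$, and
\item $P_\alpha\cap P_\beta\subseteq S_\alpha\cap S_\beta$ whenever $\alpha\ne\beta$.
\end{itemize}
The points of $\bigcup_\alpha S_\alpha$ are its \emph{ports}. We say that the amalgam is \emph{Ramsey} if in every $r$-colouring some $S_\alpha$ is monochromatic.

A theta contains at most one port. Hence it lies in a unique copy, and for $A\subseteq P_\alpha$ the numbers $\tau(A)$ and $\nu(A)$ are the same in $P_\alpha$ and in $P'$. The \emph{pieces} of a family $\cN$ of thetas of $P'$ are the components of the subfamilies $\{\theta\in\cN\colon\theta\subseteq P_\alpha\}$. Distinct pieces can meet only in ports.

\begin{lemma}\label{lem:amalgam}
If $S\ne\vn$ is $L$-separated in a good picture $P$, then $P$ has a good Ramsey $S$-amalgam.
\end{lemma}

\begin{proof}
Let $v$ be the label of $S$, and let all coordinates of points of $P$ lie in $[n]$. Regard the points of $P$ with label $v$ as members of the box $B=[n]^{H\sm\{v\}}$, and apply Proposition~\ref{prop:partite} with $g=32f\lambda$. Throughout this proof \ref{it:pa}--\ref{it:pd} refer to that proposition. Supplement the embeddings $\phi_\alpha$ by injections $[n]\lra\NN$ for the coordinate $v$ whose images are pairwise disjoint. This defines copies $P_\alpha$ of $P$, and we put $P'=\bigcup_\alpha P_\alpha$.

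Common points of two copies have label $v$, so~\ref{it:pb} gives $P_\alpha\cap P_\beta\subseteq S_\alpha\cap S_\beta$. Suppose that $w^u\in P'$ for some $w$ and at least three labels $u$. Those of these points with $u\ne v$ share their $v$-coordinate, so they lie in one copy $P_\alpha$. As there are at least two of them, we have $w^v\in\phi_\alpha(B)$. If $w^v\in P'$, then~\ref{it:pb} yields $w^v\in P_\alpha$ too. Therefore $P'$ is a picture and an $S$-amalgam of $P$. It is Ramsey by~\ref{it:pa}.

\smallskip
\noindent\emph{Verification of \ref{G1}.}
Consider a connected family of $m$ thetas whose pieces have sizes $m_1,\dots,m_p$. Each double point is a double point of some piece or a \emph{junction}, meaning a port covered by two pieces. Call a piece \emph{large} if it has at least $L$ thetas and \emph{small} otherwise. A small piece covers at most one port. Let $b$ be the number of large pieces.

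If $b=0$, then every junction lies in two small pieces, and if $b=1$, then it lies in at least one. In both cases there are at most $p-1$ junctions. So the number of double points is at most $\sum_i(F(m_i)-1)+p-1\le F(m)-1$.

Now let $b\ge2$. A junction in no small piece lies in two of the at most $b$ copies containing large pieces. Assign it to one of them. By~\ref{it:pd}, all but at most $\kappa b$ of these junctions form a $2$-sparse set, so there are at most $(\kappa+2)b$ of them. The number of double points is thus at most
\[
\sum_{\text{small}}F(m_i)+\sum_{\text{large}}\bigl(F(m_i)+\kappa+1\bigr)\le\tfrac54m-(\kappa+2)b\le F(m)-1\,.
\]

\smallskip
\noindent\emph{Verification of \ref{G2}.}
Fix $j$ and $Y\subseteq P'$. An \emph{allocation} is a partition of $Y$ into possibly empty sets $A_\alpha\subseteq P_\alpha$. Note that $A_\alpha\sm S_\alpha$ is the same for all allocations. Let $\Sigma$ be the minimum of $\sum_\alpha\sigma(A_\alpha)$, and call the allocations attaining it \emph{optimal}. Equivalently, they maximise $\sum_\alpha\tau(A_\alpha)$.

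Choose an optimal allocation $(A_\alpha)$ and an index $\alpha_0$ such that $\sigma(A_{\alpha_0})$ is as large as possible. A subset of a copy is \emph{poor} if its slack is less than $16\lambda$. We proceed in four steps.

\smallskip
\noindent\emph{Step 1: Making the ports sparse.}
Let $D$ be the set of ports which lie in a poor $A_\alpha$ and are not critical in it. By Lemma~\ref{lem:critical}, we can remove these ports from $A_\alpha$ one by one without changing $\tau$. The slack remains nonnegative, so $c|D\cap A_\alpha|\le\sigma(A_\alpha)$. Hence $|D|\le f\Sigma$.

If $\Sigma<32\lambda$, then $D$ is $2$-sparse by~\ref{it:pc}, and we put $T_*=\vn$. Otherwise, go through the indices $\alpha$ in any order. Whenever at least $8f\kappa$ points of $D\cap S_\alpha$ are still unassigned, assign all of them to $\alpha$. The points that are never assigned form an $8f\kappa$-sparse set. Apply~\ref{it:pd} to the assigned sets and let $T_*$ be the set of points it removes. In both cases
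\[
|T_*|\le\Sigma/8\qquad\text{and}\qquad D\sm T_*\text{ is $(8f\kappa+2)$-sparse.}
\]

Next apply~\ref{it:pd} to $O_\alpha=(A_\alpha\cap S_\alpha)\sm D$ to obtain sets $T_\alpha$, and then redefine $T_{\alpha_0}=\vn$. Let $U$ be the set of ports in $Y$ outside $T_*\cup\bigcup_\alpha T_\alpha$. Since $(8f\kappa+2)+2+\kappa\le10f\kappa$, the set $U$ is $10f\kappa$-sparse.

\smallskip
\noindent\emph{Step 2: Ordering the copies.}
Let $\cN\subseteq\cA$ with $|\cN|\ge2$. The number of pairs $(\alpha,y)$ with $\alpha\in\cN$, $y\in U\cap S_\alpha$, and $d_\cN(y)\ge2$ is at most $20f\kappa|\cN|\le40f\kappa(|\cN|-1)$. So some $\alpha\in\cN\sm\{\alpha_0\}$ occurs in at most $40f\kappa$ such pairs. Working backwards, we obtain an ordering of $\cA$ which starts with $\alpha_0$ and for which the sets
\[
Z_\alpha=U\cap S_\alpha\cap\bigcup_{\beta<\alpha}S_\beta
\]
satisfy $|T_\alpha|+|Z_\alpha|\le\lambda$.

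Among the optimal allocations $(A'_\alpha)$ with $T_\alpha\subseteq A'_\alpha$ for all $\alpha$, choose one whose sequence of slacks is lexicographically largest. Since $(A_\alpha)$ is a candidate, we have $\sigma(A'_{\alpha_0})\ge\sigma(A_{\alpha_0})$. Put
\[
Z_\alpha^-=T_\alpha\cup(Z_\alpha\cap A'_\alpha)\,,\qquad
Z_\alpha^+=Z_\alpha\cap\bigcup_{\beta<\alpha}A'_\beta\,,\qquad
A''_\alpha=(A'_\alpha\cup Z^+_\alpha)\sm Z^-_\alpha\,.
\]
After deleting $T_*$ and all sets $Z^-_\alpha$ from $Y$, what remains of $Y\cap P_\alpha$ lies in $A''_\alpha$. Indeed, a point of $U\cap P_\alpha\cap A'_\beta$ belongs to $Z^+_\alpha$ if $\beta<\alpha$ and to $Z^-_\beta$ if $\beta>\alpha$. Consequently,
\begin{equation}\label{eq:cover}
\tau(Y)\le|T_*|+\sum_\alpha\bigl(|Z^-_\alpha|+\tau(A''_\alpha)\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 3: The cost of one copy.}
The summand of~\eqref{eq:cover} belonging to $\alpha$ is always at most $\tau(A'_\alpha)+\lambda$. Call $\alpha$ \emph{exceptional} if $\alpha\ne\alpha_0$ and at least one of $A_\alpha$, $A'_\alpha$ is not poor. We claim that
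\begin{equation}\label{eq:free}
|Z^-_\alpha|+\tau(A''_\alpha)=\tau(A'_\alpha)\qquad\text{unless $\alpha$ is exceptional.}
\end{equation}
For $\alpha_0$ this is trivial, so assume that $A_\alpha$ and $A'_\alpha$ are poor. We make three observations.

First, the points of $T_\alpha$ avoid $D$ and are thus critical in $A_\alpha$. By Lemma~\ref{lem:critical} they are critical in $A'_\alpha$.

Second, every $z\in Z_\alpha\cap A'_\alpha$ is critical in $A'_\alpha$. Otherwise move $z$ to an earlier copy $P_\beta$ containing it. This leaves $\tau(A'_\alpha)$ unchanged. By optimality $\tau(A'_\beta)$ is unchanged too, so $\sigma(A'_\beta)$ increases. This contradicts the lexicographic choice.

Third, no $z\in Z^+_\alpha$ is critical in $A'_\alpha\cup\{z\}$. Otherwise move $z$ from the earlier set $A'_\beta$ containing it to $A'_\alpha$. This increases $\tau(A'_\alpha)$ by one. By optimality $\tau(A'_\beta)$ decreases by one, and again $\sigma(A'_\beta)$ increases.

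Now add the points of $Z^+_\alpha$ to $A'_\alpha$ one by one, and then remove the points of $Z^-_\alpha$ one by one. All sets involved have slack less than $17\lambda<K-1$. By Lemma~\ref{lem:critical} and our observations, each addition preserves $\tau$ and each removal decreases it by one. This proves~\eqref{eq:free}.

\smallskip
\noindent\emph{Step 4: Conclusion.}
There are at most $2\Sigma/(16\lambda)$ exceptional indices. If $\Sigma\ge32\lambda$, then \eqref{eq:cover} and~\eqref{eq:free} give
\[
\sigma(Y)\ge\Sigma-\Sigma/8-\Sigma/8\ge24\lambda=K\,,
\]
and there is nothing to prove.

Suppose $\Sigma<32\lambda$, so that $T_*=\vn$. By the choice of $\alpha_0$, it has the largest slack in both allocations. So all other slacks are at most $\Sigma/2<16\lambda$, and no index is exceptional. Hence $\tau(Y)\le\sum_\alpha\tau(A'_\alpha)$, that is, $\sigma(Y)\ge\Sigma$. If $\sigma(Y)<K$, then every $A'_\alpha$ has slack less than $K$, and~\ref{G2} for $P$ yields
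\[
\tau(Y)\le\sum_\alpha\nu(A'_\alpha)\le\nu(Y)\le\tau(Y)\,.\qedhere
\]
\end{proof}

\subsection{The partite construction}
A single theta $\{w^v\colon v\in\theta\}$ is a good picture. Moreover, a union of good pictures using pairwise disjoint sets of coordinate values is a good picture, because any two points $w^u,w^v$ share a coordinate and $\tau$, $\nu$, $\sigma$ are additive. We call this a \emph{disjoint union}. The separation hypothesis can now be removed by an induction modelled on the one for girth in~\cite{NR79}.

\begin{lemma}\label{lem:all}
If $P$ is a good picture and $S\subseteq P$ is a nonempty set of points with a common label, then $P$ has a good Ramsey $S$-amalgam.
\end{lemma}

\begin{proof}
Every such set is $1$-separated. In view of Lemma~\ref{lem:amalgam}, it suffices to deduce the assertion for $d$-separated sets from the assertion for $2d$-separated sets in all good pictures.

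Let $S$ be $d$-separated and put $n=r(|S|-1)+1$. We construct good $S$-amalgams $Q_0,\dots,Q_n$ of $P$ whose ports carry numbers from $[n]$, with distinct numbers within each copy of $P$. Let $Q_0$ be a disjoint union of copies of $P$, one for each $|S|$-element subset of $[n]$, whose ports are numbered by this subset.

Given $Q_{i-1}$, let $R_i$ be the set of its ports with number $i$. Consider a connected family of thetas covering two points of $R_i$. If at most one of its pieces covered two or more ports, then all its ports would lie in a single piece, contrary to the distinctness of the numbers. So there are two such pieces, and each has at least $d$ thetas. Thus $R_i$ is $2d$-separated. Let $Q_i$ be a good Ramsey $R_i$-amalgam of $Q_{i-1}$. Distinct copies of $Q_{i-1}$ meet only in ports with number $i$. Hence $Q_i$ is an $S$-amalgam of $P$ and inherits the numbering.

For any $r$-colouring of $Q_n$, backward induction on $i$ produces a copy of $Q_0$ in which the colour of a port depends only on its number. Some $|S|$ numbers have the same colour, so $Q_n$ is Ramsey.
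\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:picture}]
Let $P_0$ be a disjoint union of single thetas, one over each theta of $H$. For each label occurring in $P_0$ in turn, apply Lemma~\ref{lem:all} to the current picture and the set of all its points with this label. The final picture $P$ is good. Each $r$-colouring of $P$ admits a copy of $P_0$ in which colours depend only on labels. Since $H$ is $r$-Ramsey, so is $P$. The remaining assertion follows from~\ref{G2} and $K\ge\ell$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

A \emph{realisation} of a theta system $H$ is a map $\xi$ from $H$ to a rational vector space with the following property. For every theta $\theta$, a combination $\sum_{v\in\theta}a_v\xi(v)$ vanishes if and only if the coefficients are constant on each block and sum to zero. A \emph{relation of length $s$} is a vanishing combination $\sum_{v\in H}a_v\xi(v)$ with exactly $s\ge1$ nonzero coefficients. Relations supported in a theta have length at least $2k$. We show that passing to a picture removes the shortest relations of any other kind.

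\begin{lemma}\label{lem:realise}
Let $g\ge3$, and suppose that $H$ has a realisation $\xi$ without relations of length less than $g$. Then every picture $P$ over $H$ has a realisation in which each relation of length at most $g$ is supported in a theta.
\end{lemma}

\begin{proof}
Let $\xi$ take values in the space $V$. For $I\subseteq H$ and $z\in\NN^I$ let $V_{I,z}$ be a copy of the quotient $V/\langle\xi(I)\rangle$. Define $\xi'\colon P\lra\bigoplus_{I,z}V_{I,z}$ as follows. The $(I,z)$-component of $\xi'(v,x)$ is the class of $\xi(v)$ if $v\notin I$ and $x|I=z$, and it is zero otherwise.

For $w\in\NN^H$ let $\Lambda_w$ be the linear map sending a vector of $V$ to the sum of its classes in the spaces $V_{I,w|I}$. It is injective because of the term $I=\vn$. Since the class of $\xi(v)$ vanishes when $v\in I$, we have $\xi'(w^v)=\Lambda_w\xi(v)$. Hence $\xi'$ is a realisation.

Consider a relation of length $s\le g$ supported on the points $(v_i,x_i)$, $i\in[s]$. For $i\ne i'$ let
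\[
\Delta_{ii'}=\bigl\{u\in H\sm\{v_i\}\colon u=v_{i'}\text{ or }x_{i'}(u)\ne x_i(u)\bigr\}.
\]
This set is nonempty because the points are distinct. Fix $i$ and suppose that $I\subseteq H\sm\{v_i\}$ meets all $s-1$ sets $\Delta_{ii'}$. Then only the $i$-th point can contribute to the $(I,x_i|I)$-component of the relation. So $\xi(v_i)\in\langle\xi(I)\rangle$, which forces $|I|\ge g-1$. It follows that $s=g\ge3$ and that, for each $i$, the sets $\Delta_{ii'}$ are pairwise disjoint.

Suppose that two of the functions, say $x_1$ and $x_2$, are both defined at some $u$ and differ there. Then $u\in\Delta_{12}\cap\Delta_{21}$ and $u\in\Delta_{13}\cup\Delta_{23}$, contrary to disjointness. So all $x_i$ are restrictions of a single $w\in\NN^H$. As $P$ is a picture and $s\ge3$, the points $w^{v_i}$ lie in a theta.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:exact}\,\ref{it:lower}]
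Fix $r\ge2$. Let $\Theta$ be a single theta, and let $R\subseteq\QQ^\Theta$ be the space of vectors that are constant on blocks and have sum zero. The natural map $\xi_0\colon\Theta\lra\QQ^\Theta/R$ is an injective realisation. For large $h$ the combinatorial lines turn $\Theta^h$ into an $r$-Ramsey theta system. The map
\[
(a_1,\dots,a_h)\longmapsto\bigl(1,\xi_0(a_1),\dots,\xi_0(a_h)\bigr)
\]
is a realisation of it. Its values are distinct and have first coordinate $1$, so it has no relations of length less than $3$.

For $g=3,\dots,2k$ in turn, replace the current system by the picture from Proposition~\ref{prop:picture} and apply Lemma~\ref{lem:realise}. As long as $g<2k$, the new realisation has no relations of length at most $g$, so the next step is possible. We end with an $r$-Ramsey picture $P_r$ as in Proposition~\ref{prop:picture} and a realisation in which each relation of length at most $2k$ is a multiple of the difference of two block sums of one theta.

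After clearing denominators and appending a constant coordinate, we may assume that this realisation takes values in some $\mathbb Z^d$ and has last coordinate $1$. Apply the map $z\longmapsto\sum_iz_im^i$ with $m$ large. This identifies $P_r$ with a set of positive integers and creates no new relation with integer coefficients whose absolute values sum to at most $2k$.

Now, for $r=3,4,\dots$ in turn, multiply $P_r$ by an integer exceeding $2k\max(P_2\cup\dots\cup P_{r-1})$. Put $X=\bigcup_{r\ge2}P_r$. In a vanishing integer combination of elements of $X$ whose coefficients have total absolute value at most $2k$, the contribution of each $P_r$ vanishes separately. We conclude the following.
\begin{equation}\label{eq:sums}
\parbox{0.85\textwidth}{If $s+t\le2k$ and a sum of $s$ terms from $X$ equals a sum of $t$ terms from $X$, then the two multisets of terms are equal or they are two different blocks of one theta.}
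\end{equation}
This gives \ref{it:3}, \ref{it:4}, and~\ref{it:6}. All blocks of a theta have the same sum and each block lies in only one theta, so~\ref{it:5} holds and $X$ is a $B_{k,\ell}$-set. Property~\ref{it:1} holds because $P_r$ is $r$-Ramsey.

Finally, fix $j\in[\ell-1]$ and an $n$-element set $Y\subseteq X$, and put $Y_r=Y\cap P_r$. By~\eqref{eq:sums} we can obtain a subset $Z$ with $\rho_k(Z)\le j$ by deleting $\sum_r\tau(Y_r)$ points. All slacks $\sigma(Y_r)$ are nonnegative. If one of them is at least $\ell$, then
\[
\sum_r\tau(Y_r)\le cn-\ell\le t_j(n)\,.
\]
Otherwise $\sum_r\tau(Y_r)=\sum_r\nu(Y_r)=\sum_\theta(b_\theta-j)^+$ for some integers $0\le b_\theta\le\ell$ with $\sum_\theta b_\theta\le\lfloor n/k\rfloor$. By convexity this is again at most $t_j(n)$. This proves Theorem~\ref{thm:exact}\,\ref{it:lower}, and the case $j=1$ yields~\ref{it:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\,\ref{it:upper}]
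We adapt the remark following \cite[Theorem~1.8]{RRSb}. Give each element of a finite set $T\subseteq X$ its own colour and $X\sm T$ one further colour. Then~\ref{it:1} shows $\rho_k(X\sm T)\ge\ell$. In particular, $X$ is infinite. By~\ref{it:3}, different representations of one integer have no term in common.

Write $\lfloor n/k\rfloor=a\ell+b$ with $0\le b<\ell$. By these two facts we can choose $a$ groups of $\ell$ representations and one group of $b$ representations such that each group represents a single integer and no two chosen representations share a term. Their terms lie in an $n$-element set $Y\subseteq X$. A set $Z\subseteq Y$ with $\rho_k(Z)\le j$ contains at most $j$ representations from each group. So it omits at least $a(\ell-j)+(b-j)^+=t_j(n)$ elements of $Y$.
\end{proof}

\end{document}
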